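\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Universality in sample covariance ensembles: The cusp case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N\times N$ sample covariance matrices formed from $M$ independent real or complex observations with a general covariance matrix $\Sigma_N$, where $N$ and $M$ grow at the same rate. The coordinates of an observation need not be Gaussian or independent. We only assume that its quadratic forms concentrate. We prove that the local eigenvalue statistics are universal at every regular cusp, where two intervals of the spectrum merge. They are given by the Pearcey kernel in the complex case and by the cusp statistics of the deformed GOE in the real case. This answers a question of Hachem, Hardy and Najim, and is new already for independent entries and for real Gaussian data. It is deduced from a comparison theorem that treats cusps, soft edges and the regimes between them together. The main tool is a bound for arbitrary deterministic tensors contracted with resolvents.
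\end{abstract}

\section{Introduction}

Let $x_1,\ldots,x_M$ be independent random vectors, all in $\R^N$ or all in $\C^N$. Let $\Sigma_N$ be a positive definite matrix over the same field, with eigenvalues $a_1,\ldots,a_N$. We study the eigenvalues $y_1\geq\dots\geq y_N$ of the sample covariance matrix
\begin{equation}\label{eq:BN}
B_N=\frac1M\sum_{k=1}^M\Sigma_N^{1/2}x_kx_k^*\Sigma_N^{1/2}
\end{equation}
as $M\to\infty$. Throughout, $\tau>0$ is a small constant, and $N/M$ and all the $a_j$ lie in $[\tau,\tau^{-1}]$.

In the real case we assume that, for all $p\geq2$, all $\epsilon>0$ and all deterministic matrices $F$,
\begin{equation}\label{eq:Q}
\E x_kx_k^T=I,\qquad
\left\|x_k^TFx_k-\tr F\right\|_{L^p}\leq C_{p,\epsilon}M^\epsilon\|F\|_{\HS}.
\end{equation}
In the complex case we assume (\ref{eq:Q}) for the vectors $\sqrt2(\re x_k,\im x_k)\in\R^{2N}$. The $x_k$ may have different distributions. Condition (\ref{eq:Q}) holds for independent standardized coordinates with bounded moments. By the Poincar\'e inequality of \cite{Kl}, it also holds for all centered isotropic log-concave vectors. Further examples can be found in \cite{FMPW}, \cite{MM}. When the $x_k$ are standard Gaussian, $B_N$ is a Wishart matrix, and we then write $\E^G$ for the expectation.

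The eigenvalue density is described by the rational function
\begin{equation}\label{eq:z}
z(\xi)=-\frac1\xi+\frac1M\sum_{j=1}^N\frac{a_j}{1+a_j\xi}.
\end{equation}
For $z$ in the upper half plane $\C^+$, the equation $z(\xi)=z$ has exactly one solution $\xi(z)\in\C^+$. The positive eigenvalues of $B_N$ have approximate density $\pi^{-1}M\im\xi(E+i0)$ \cite{MP}, \cite{SB}. Simple real zeros of $z'(\xi)$ give the edges of its support \cite{SC}. At a double zero, two intervals of the support touch and the density vanishes like a cube root.

We say that real numbers $\xi_N$ define a \emph{regular cusp with parameter} $\alpha\in\R$ if
\begin{equation}\label{eq:cusp}
\tau\leq|\xi_N|\leq\tau^{-1},\quad \min_j|1+a_j\xi_N|\geq\tau,\quad
z''(\xi_N)=0,\quad z'(\xi_N)=O(M^{-1/2}),
\end{equation}
and $\gamma_N^2M^{1/2}z'(\xi_N)\to\alpha$, where
\begin{equation}\label{eq:Egamma}
E_N=z(\xi_N),\qquad \gamma_N=\left(-6/z'''(\xi_N)\right)^{1/4}.
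\end{equation}
Both $E_N$ and $\gamma_N$ are then positive and of order one (see Section \ref{se:red}). The second condition in (\ref{eq:cusp}) is the usual regularity condition of \cite{El}, \cite{HHN1}, \cite{HHN2}, \cite{KY}.

Mo \cite{Mo1} proved sine and Airy limits for complex Wishart matrices whose covariance has two distinct eigenvalues. He predicted the Pearcey kernel at the transition from one interval to two, which is a regular cusp in the above sense. The prediction was confirmed in \cite{Mo2}, and by Hachem, Hardy and Najim \cite{HHN2} for general $\Sigma_N$. These results rest on the determinantal formula of Baik, Ben Arous and P\'ech\'e \cite{BBP}, which is only available for complex Gaussian data. The survey \cite{HHN3} asks what happens for non-Gaussian entries, and for real entries whether Gaussian or not.

At regular edges the corresponding questions have been answered. Independent entries are treated in \cite{KY}, \cite{LS}, \cite{FJ}. Under concentration of quadratic forms, local laws in the bulk and at regular edges were proved in \cite{FMPW}, \cite{MM}, and Chen and Lyu \cite{CL} obtained the Tracy--Widom law for the largest eigenvalue. At cusps, universality is known for Wigner-type matrices \cite{EKS}, \cite{CEKS} and for their correlated versions \cite{EHR}. These theorems require all matrix entries to fluctuate, so they do not apply to the linearization of (\ref{eq:BN}), whose diagonal blocks are deterministic.

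To state our result, we recall the limits found in \cite{EKS}, \cite{CEKS}. In the complex case, let $p_{n,\alpha}$ be the measure on $\R^n$ with density $\det(K_\alpha(u_i,u_j))_{i,j=1}^n$, where
\begin{equation}\label{eq:Pearcey}
K_\alpha(u,v)=\frac1{(2\pi i)^2}\int_\Xi ds\int_{-i\infty}^{i\infty}dt\,
\frac{e^{s^4/4-\alpha s^2/2+us-t^4/4+\alpha t^2/2-vt}}{t-s}
\end{equation}
is the Pearcey kernel. The contour $\Xi$ consists of the rays from $\pm\infty e^{i\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-i\pi/4}$. In the real case, let $p_{n,\alpha}$ be the limiting $n$-point correlation measure $p^{\mathrm{GOE}}_{n,\alpha}$ of the deformed GOE at a cusp. It was constructed in \cite{CEKS}, and we recall its defining property in Section \ref{se:GOE}.

\begin{theorem}\label{thm:cusp}
Assume (\ref{eq:Q}), and let $\xi_N$ define a regular cusp with parameter $\alpha$. Put $u_j=\gamma_NM^{3/4}(y_j-E_N)$. Then, in both the real and the complex case, for every $n$ and every continuous compactly supported $f:\R^n\to\R$,
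\begin{equation}\label{eq:main}
\lim_{M\to\infty}\E\sum_{j_1,\ldots,j_n\ \mathrm{distinct}}f(u_{j_1},\ldots,u_{j_n})=\int_{\R^n}f\,dp_{n,\alpha}.
\end{equation}
\end{theorem}

The reduction to Gaussian data does not depend on the shape of the density. The eigenvalue spacing near $E$ is the scale $\eta$ at which $M\eta\im\xi(E+i\eta)$ is of order one. Our second theorem applies when this spacing exceeds the bulk spacing $1/M$ by a small power of $M$.

\begin{theorem}\label{thm:comp}
Assume (\ref{eq:Q}). Let $\tau\leq E\leq\tau^{-1}$ and $M^{-1+\tau}\leq\eta\leq M^{-1/2-\tau}$, and suppose that $\xi=\xi(E+i\eta)$ satisfies
\begin{equation}\label{eq:reg}
\tau\leq M\eta\im\xi\leq\tau^{-1},\qquad \min_j|1+a_j\xi|\geq\tau.
\end{equation}
Let $\varphi_1,\ldots,\varphi_n$ be smooth real functions with compactly supported derivatives, and put $X_i=\sum_j\varphi_i((y_j-E)/\eta)$. If $\Phi:\R^n\to\R$ and all its derivatives are bounded, then
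\begin{equation}\label{eq:comp}
\left|\E\Phi(X_1,\ldots,X_n)-\E^G\Phi(X_1,\ldots,X_n)\right|\leq CM^{-\tau/2}.
\end{equation}
If the $\varphi_i$ have compact support, the same holds for polynomials $\Phi$. The constant $C$ depends only on $\tau$, the constants in (\ref{eq:Q}) and bounds on the test functions and their supports.
\end{theorem}

\begin{remark}
Regular cusps correspond to $\eta=M^{-3/4}$ and regular soft edges to $\eta=M^{-2/3}$. Small gaps and small local minima of the density are also allowed. Since $\varphi_i$ may be a smoothed step function, Theorem \ref{thm:comp} compares the laws of individual eigenvalues as well. At the rightmost edge in the real case it gives another proof of the theorem of \cite{CL}.
\end{remark}

There are two main difficulties. The first arises when the $x_k$ are replaced one at a time by Gaussian vectors, as is done at the edge in \cite{PY}, \cite{CL}. At a cusp, a quadratic form of the resolvent fluctuates on the scale $M^{-1/4}$. Products of four such forms therefore matter, and they involve moments of $x_k$ up to order eight. These moments do not match the Gaussian ones and have no product structure. We control all of them through Proposition \ref{pro:tensor}. In terms of upper bounds, it says that the eigenvectors look uniformly distributed to any fixed tensor.

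This proposition and the local law are proved by adding the samples one by one while the spectral parameter follows a characteristic. That device goes back to \cite{MP}, and characteristic flows are used for local laws in \cite{HL}, \cite{vSW}, \cite{EHR}. The new point is a family of tensor estimates that closes under the flow using only (\ref{eq:Q}).

The second difficulty is that the real Wishart ensemble has no determinantal formula. As in \cite{LS}, \cite{FJ}, we change the eigenvalues of $\Sigma_N$ without changing the local statistics. We do this in blocks, so that the required cancellations follow from the symmetry of a polynomial. In this way a GOE component of order one is split off, and \cite{CEKS} can be applied.

\section{The Stieltjes transform along characteristics}\label{se:Stie}

We write $\av F=M^{-1}\tr F$ and $\im F=(F-F^*)/2i$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $M$. An event has \emph{high probability} if its complement has probability $O(M^{-D})$ for every $D$. We write $X\prec Y$ if, for every $\epsilon>0$, we have $|X|\leq M^\epsilon Y$ with high probability, uniformly in all parameters. The moments of all our random variables grow at most polynomially in $M$, and our deterministic bounds $Y$ are at least $M^{-C}$. For such $Y$, the relation $X\prec Y$ is equivalent to $\|X\|_{L^p}\lesssim M^\epsilon Y$ for all $p$ and $\epsilon$. Such bounds can therefore be summed and integrated.

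Let $A$ be a deterministic self-adjoint matrix, real in the real case, with $\|A\|\lesssim1$. Let $\sigma_1,\sigma_2,\ldots$ be at most $M^C$ bounded real numbers, and let the $x_l$ be independent and satisfy (\ref{eq:Q}). We consider
\begin{equation}\label{eq:Hk}
H_k=A+\frac1M\sum_{l\leq k}\sigma_lx_lx_l^*,\qquad R_k(\zeta)=(H_k-\zeta)^{-1}.
\end{equation}
For $\omega\in\C^+$, put $\Pi=(A-\omega)^{-1}$ and
\begin{equation}\label{eq:char}
m=\av\Pi,\quad\rho=\im m,\quad\theta_l=\frac{\sigma_l}{1+\sigma_lm},\quad
\zeta_k(\omega)=\omega+\frac1M\sum_{l\leq k}\theta_l .
\end{equation}
The sequence $\zeta_k(\omega)$ is the characteristic starting at $\omega$. Its imaginary part $\eta_k$ decreases, since
\begin{equation}\label{eq:deta}
\eta_{k-1}-\eta_k=|\theta_k|^2\rho/M .
\end{equation}
For a constant $r>0$, we call $\omega$ \emph{$r$-regular} if
\begin{equation}\label{eq:rreg}
\operatorname{dist}(\omega,\operatorname{spec}A)\geq r,\qquad\min_l|1+\sigma_lm|\geq r,\qquad|\omega|\leq M/r .
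\end{equation}
The singular values of $\Pi$ are then comparable with each other. Hence $\|\im\Pi\|\lesssim\rho\lesssim1$ and $|\theta_l|\asymp|\sigma_l|$. We fix a small $\delta>0$ and define
\begin{equation}\label{eq:D}
D_k(r)=\left\{\zeta_k(\omega):\ \omega\text{ is $r$-regular},\ M\eta_k\rho\geq rM^\delta\right\}.
\end{equation}
If $\omega$ satisfies these conditions at time $k$, it also satisfies them at earlier times. In that case $M^{\delta-1}\lesssim\eta_k\lesssim M$, and the quantity $\Psi=(\rho/M\eta_k)^{1/2}$ obeys
\begin{equation}\label{eq:Psi}
(M\eta_k)^{-1}\lesssim\Psi\lesssim M^{-\delta/2}\rho .
\end{equation}

\subsection{The local law}

\begin{proposition}\label{pro:local}
If $\omega$ is $r$-regular and $M\eta_k\rho\geq rM^\delta$, then
\[
d_k:=\av{R_k(\zeta_k(\omega))}-m\prec(M\eta_k)^{-1}.
\]
\end{proposition}

\begin{proof}
We only consider times at which $M\eta_k\rho\geq rM^\delta$. At step $k$, write $x,\sigma,\theta,\eta$ for $x_k,\sigma_k,\theta_k,\eta_k$, and put $R=R_{k-1}(\zeta_k)$ and $R^-=R_{k-1}(\zeta_{k-1})$. The resolvent identities give
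\begin{equation}\label{eq:step}
R_k(\zeta_k)-R^-=\frac\theta MRR^--\frac{\hat\theta}MRxx^*R,\qquad
\hat\theta=\frac{\sigma}{1+\sigma x^*Rx/M}.
\end{equation}
Fix $0<\epsilon<\delta/4$ and let $\nu$ be the first time at which $|d_k|>M^\epsilon/(M\eta_k)$. Note that $d_0=0$. We work on the event $\{k\leq\nu\}$, which depends only on $x_1,\ldots,x_{k-1}$.

Since $|\zeta_k-\zeta_{k-1}|\lesssim1/M\ll\eta$, we have $\av{|R|^2}\asymp\av{|R^-|^2}=\im\av{R^-}/\eta_{k-1}\lesssim\rho/\eta$. Hence $\av R=m+d_{k-1}+O(\Psi^2)$, and
\begin{equation}\label{eq:Ward}
\av{|R|^2}=\im\av R/\eta\leq(1+CM^{-\delta/2})\rho/\eta .
\end{equation}
The variables $Z=x^*Rx/M-\av R$ and $Z'=x^*R^2x/M-\av{R^2}$ are centered given the past. By (\ref{eq:Q}), $Z\prec\Psi$ and $Z'\prec\Psi/\eta$. As $|d_{k-1}|\lesssim\Psi$, it follows that
\begin{equation}\label{eq:thetahat}
\theta-\hat\theta=\theta^2(Z+d_{k-1})+O_\prec(\sigma^2\Psi^2)\prec\sigma^2\Psi .
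\end{equation}
Taking the trace in (\ref{eq:step}), we obtain
\[
d_k-d_{k-1}=c_kd_{k-1}+\frac{\theta^2\av{R^2}Z-\theta Z'}M+O_\prec\left(\frac{\sigma^2\rho}{M^2\eta^2}\right),
\qquad c_k=\frac{\theta^2\av{R^2}}M .
\]
By (\ref{eq:deta}), the error term is $O_\prec((\eta_{k-1}-\eta_k)/M\eta_k^2)$. The middle term is a martingale difference whose square is $O_\prec((\eta_{k-1}-\eta_k)/M^2\eta_k^3)$. Burkholder's inequality therefore shows that, with high probability, for all $k\leq\nu$,
\[
|d_k|\leq\frac{M^{\epsilon/2}}{M\eta_k}+\sum_{l\leq k}|c_l||d_{l-1}| .
\]
By (\ref{eq:deta}) and (\ref{eq:Ward}), $|c_l|\leq(1+CM^{-\delta/2})(\eta_{l-1}/\eta_l-1)$. Thus $\sum_l|c_l|\lesssim\log M$ and $\prod_{l<i\leq k}(1+|c_i|)\lesssim\eta_l/\eta_k$. The discrete Gronwall inequality gives $|d_k|\lesssim M^{\epsilon/2}\log M/(M\eta_k)$ for all $k\leq\nu$. So with high probability the time $\nu$ is never reached.
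\end{proof}

\subsection{Geometry of the domains}

From here until the end of Section \ref{se:comp}, all $\sigma_l$ equal $1$ and $k\leq M$. Then $\zeta_k(\omega)=\omega+(k/M)\theta(\omega)$, with $\theta=1/(1+m)$. By the existence and uniqueness theorem for the Marchenko--Pastur equation \cite{MP}, \cite{SB}, each $\zeta\in\C^+$ has a unique preimage $\omega_k(\zeta)\in\C^+$. Moreover, $m(\omega_k(\zeta))$ is the Stieltjes transform of a positive measure $\mu_k$ of mass $N/M$. We put
\begin{equation}\label{eq:rhok}
\rho_k(\zeta)=\im m(\omega_k(\zeta))=\int\frac{\im\zeta}{|\lambda-\zeta|^2}\,d\mu_k(\lambda).
\end{equation}

\begin{lemma}\label{le:geo}
Let $\omega=\omega_k(\zeta)$ be $r$-regular, and let $|\zeta'-\zeta|\leq C\im\zeta'\leq C^2M$. Then $\omega_k(\zeta')$ is $r'$-regular, where $r'>0$ does not depend on $M$. If $\zeta\in D_k(r)$, we may also arrange that $\zeta'\in D_k(r')$.
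\end{lemma}

\begin{proof}
We always have $\im m=\im\omega\av{|\Pi|^2}\gtrsim|m|^2\im\omega$. Hence $\theta$ is uniformly bounded on each half plane $\im\omega\geq y>0$. Since $\im\omega_k(\zeta')\geq\im\zeta'$, the first two conditions in (\ref{eq:rreg}) hold whenever $|\zeta'-\zeta|$ is bounded below.

Choose a constant $r_1$ such that these two conditions hold, with $r/2$, on the disc of radius $2r_1$ about $\omega$. We claim that $|\omega_k(\zeta')-\omega|<r_1$ if $|\zeta'-\zeta|$ is less than a small constant. Otherwise there is a sequence of counterexamples with $|\zeta'-\zeta|\to0$. Put $f(v)=\zeta_k(\omega+v)-\zeta$. The functions $f(v)-v$ are uniformly bounded on $\{|v|<2r_1\}$ and on each half plane $\im v\geq y>0$. So a subsequence of the $f$ converges locally uniformly on $\{|v|<2r_1\}\cup\C^+$, and the limit is not constant. But the image of the segment $[\zeta,\zeta']$ under $\omega_k-\omega$ meets every circle $|v|=s\leq r_1$. The limit therefore has a zero on each of these circles, which is impossible.

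The third condition in (\ref{eq:rreg}) follows from the second. The last assertion follows from (\ref{eq:rhok}), because $\im\zeta'/|\lambda-\zeta'|\gtrsim\im\zeta/|\lambda-\zeta|$ for all real $\lambda$.
\end{proof}

\begin{lemma}\label{le:vert}
Let $k\geq M/2$ and $|\zeta|\lesssim1$, and let $\omega_k(\zeta)$ be $r$-regular. Then for $\im\zeta\leq\ell\leq1$,
\[
\rho_k(\zeta)\lesssim\rho_k(\re\zeta+i\ell)\lesssim\rho_k(\zeta)+\ell^{1/3}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:geo}, the point $\omega=\omega_k(\re\zeta+i\ell)$ is regular and bounded, so $\rho\asymp\im\omega$. Let $t=k/M$. Since $\ell=(1-t\av{|\theta\Pi|^2})\im\omega$ is positive and $\av{\theta\Pi}=1-\theta$,
\[
\re\zeta_k'(\omega)=1-t\re\av{(\theta\Pi)^2}\geq2t\av{(\im(\theta\Pi))^2}\gtrsim(\im\theta)^2\asymp(\im\omega)^2 .
\]
Hence $\partial_\ell\im\omega=\re(1/\zeta_k'(\omega))$ lies between $0$ and $C(\im\omega)^{-2}$. It remains to integrate in $\ell$.
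\end{proof}

\section{Tensors contracted with the resolvent}\label{se:tensor}

Let $T$ be a tensor with $2d$ indices, each ranging over $1,\ldots,N$, and let $\|T\|$ be its Euclidean norm. Contracting a pair of indices with a matrix $F$ means forming $\sum_{a,b}F_{ba}T_{\cdots a\cdots b\cdots}$. We write $T[F_1,\ldots,F_j]$ for the result of contracting $j$ disjoint pairs. The choice of pairs is arbitrary and is not shown in the notation. Given matrices $P_1,\ldots,P_n\geq0$, one for each of the $n=2d-2j$ remaining indices, we put
\[
|T|(F_1,\ldots,F_j\mid P_1,\ldots,P_n)=\left\|\left(P_1^{1/2}\otimes\cdots\otimes P_n^{1/2}\right)T[F_1,\ldots,F_j]\right\|.
\]
We call the $F_i$ \emph{contractions} and the $P_i$ \emph{weights}. This quantity is a seminorm in each contraction. Its square is additive and increasing in each weight.

In the complex case, $d$ of the indices are declared conjugate. Matrices act on these through their transposes, and each contracted pair consists of an ordinary index $a$ and a conjugate index $b$. Thus $(x\otimes\bar x)[F]=x^*Fx$ in both cases. Finally, let
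\[
\|T\|_*=\sup\|T[F_1,\ldots,F_j]\|,
\]
where the supremum is over $0\leq j\leq d$, all choices of pairs and all $F_i$ of operator norm at most $1$.

\begin{proposition}\label{pro:tensor}
Fix $d$, $r$ and $\delta$. Uniformly in deterministic $T$, in $k\leq M$ and in points $\zeta^{(1)},\ldots,\zeta^{(j+n)}\in D_k(r)$, the matrices $J_i=\im R_k(\zeta^{(i)})$ satisfy
\begin{equation}\label{eq:tensor}
|T|(J_1,\ldots,J_j\mid J_{j+1},\ldots,J_{j+n})\prec\|T\|_*\prod_{i\leq j}\rho_k(\zeta^{(i)})\prod_{i>j}\rho_k(\zeta^{(i)})^{1/2}.
\end{equation}
\end{proposition}

\subsection{Other contractions and weights}

We say that a contraction $F$ has \emph{cost} $c$ if $F=\int\im R_k\,d\nu$ for a deterministic complex measure $\nu$ on some $D_k(r)$ with $\int\rho_k\,d|\nu|\prec c$. Then $F^*$ has the same cost. We say that a weight $P$ has cost $c$ if $P\leq\int\im R_k\,d\nu$ with high probability, for a positive measure $\nu$ of this kind. In that case $\av P\prec c$ by Proposition \ref{pro:local}. By Minkowski's inequality, a bound of the form (\ref{eq:tensor}) that holds for every $r$ extends to such contractions and weights, with their costs in place of the $\rho_k(\zeta^{(i)})$.

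\begin{lemma}\label{le:cost}
Let $\zeta,\zeta'\in D_k(r)$, $R=R_k(\zeta)$, $R'=R_k(\zeta')$ and $\eta=\im\zeta$. Put $w=\rho_k(\zeta)/\im\zeta$ and $w'=\rho_k(\zeta')/\im\zeta'$.
\begin{enumerate}
\item The weights $|R|^2$ and $|R|$ have costs $w$ and $1$.
\item The contractions $R^2$ and $R^3$ have costs $w$ and $w/\eta$.
\item The contractions $RR'$ and $RR'^*$ have cost $(ww')^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All points used below lie in some $D_k(r')$, by Lemma \ref{le:geo}. We have $|R|^2=\im R/\eta$. With high probability $\|H_k\|\lesssim M$, and then
\[
|R|\lesssim\int_\eta^{2\eta+M}\im R_k(\re\zeta+i\ell)\frac{d\ell}\ell .
\]
This proves the first statement. For the second, note that $\im R_k$ is harmonic and $R^2=2i\partial_\zeta\im R$, and differentiate the Poisson formula on the circle of radius $\eta/2$ about $\zeta$.

For the third, let $\ell=|\zeta-\bar\zeta'|$. Join $\zeta$ to $\zeta'$ by a path that goes vertically up to height $\ell$, then horizontally, and then vertically down. For $s$ on this path and $\lambda\in\R$,
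\[
\frac{\im s}{|\lambda-s|^2}\lesssim\frac{\ell}{|\lambda-\zeta||\lambda-\zeta'|}.
\]
Indeed, one of the two factors in the last denominator is at most $3|\lambda-s|$ and the other is at most $3\ell|\lambda-s|/\im s$. By (\ref{eq:rhok}) and Cauchy--Schwarz, $\rho_k(s)\lesssim\ell(ww')^{1/2}$. Also $\int|ds|/\im s\lesssim\log M$ along the path. Hence both $R'-R=\int R_k(s)^2ds$ and $\im R'$ have cost $\ell(ww')^{1/2}$. The claim for $RR'^*=(R-R'+2i\im R')/(\zeta-\bar\zeta')$ follows. If $|\zeta-\zeta'|\geq\eta/2$, then $|\zeta-\zeta'|\asymp\ell$, and the claim for $RR'=(R-R')/(\zeta-\zeta')$ follows too. Otherwise we write $RR'$ as the average of $R_k(s)^2$ over $[\zeta,\zeta']$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:tensor}}

Assume $\|T\|_*=1$. Let $\kappa=M^{-\delta/2}$ and $\Lambda=M^\lambda$ with $0<\lambda\leq\delta/6$, so that $\kappa\Lambda^2\leq\Lambda^{-1}$. For $L\geq1$, let $\mathcal S(L)$ be the statement that (\ref{eq:tensor}) holds with an extra factor $L\Lambda^j$ on the right, for every $r$, $k$, $j$ and choice of pairs. The statement $\mathcal S(M^C)$ is trivial for large $C$. We will prove that
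\begin{equation}\label{eq:improve}
\mathcal S(L)\quad\Longrightarrow\quad\mathcal S(1+L\Lambda^{-1/2}).
\end{equation}
A bounded number of iterations then gives $\mathcal S(1)$. Since $\lambda$ is arbitrary, the proposition follows.

Assume $\mathcal S(L)$. Trace the given spectral parameters back along their characteristics to points $\omega_i$. For $k$ between $0$ and the given time, put $J_i=\im R_k(\zeta_k(\omega_i))$ and consider the inner product
\[
U_k=\Big(T[J_1,\ldots,J_j],\ (J_{j+1}\otimes\cdots\otimes J_{j+n})\,T[J_1,\ldots,J_j]\Big).
\]
This is the square of the left side of (\ref{eq:tensor}). It contains two \emph{copies} of $T$ and $2j+n$ \emph{slots} occupied by the $J_i$. Each slot $a$ has a number $\rho_a$, which does not depend on $k$, and a number $\Psi_a$ as in (\ref{eq:Psi}), which does. Put $\psi_k=\max_a\Psi_a$ at time $k$. By (\ref{eq:Psi}), (\ref{eq:deta}) and $\|\im\Pi\|\lesssim\rho$,
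\begin{equation}\label{eq:sums}
\Psi_a\lesssim\kappa\rho_a,\qquad\sum_k\psi_k^2\lesssim\log M,\qquad U_0\lesssim\prod_a\rho_a .
\end{equation}

\emph{The increment of one slot.} We expand $U_k-U_{k-1}$ according to the nonempty set of slots in which $J$ is replaced by its increment. We call these slots \emph{changed}. In the notation of (\ref{eq:step}), the increment is
\begin{equation}\label{eq:dJ}
\frac1M\im(\theta RR^-)-\frac1M\left\{(\im\hat\theta)Rxx^*R+\overline{\hat\theta}\,(\im R)xx^*R+\overline{\hat\theta}\,R^*xx^*\im R\right\}.
\end{equation}
All resolvents here are those of $H_{k-1}$. By Lemma \ref{le:geo}, $\zeta_k\in D_{k-1}(r')$, and $\rho_{k-1}(\zeta_k)\asymp\rho_a$. So $\mathcal S(L)$ and Lemma \ref{le:cost} apply to them.

We call the first term in (\ref{eq:dJ}) the \emph{drift piece}. As a contraction it has cost $\Psi_a^2$. Its absolute value has the same cost as a weight. By (\ref{eq:thetahat}), $\im\hat\theta\prec\rho_a$. Hence each of the other three terms is a scalar of size $O_\prec(1)$ times a \emph{rank one piece} $fxx^*g/M$. One of the factors $f,g$ is $R$ or $R^*$, and we call it \emph{long}. The other is $\rho_aR$ or $\im R$, and we call it \emph{short}.

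A rank one piece applies two covectors of the form $x^*f/\sqrt M$ to indices of $T$, possibly with $f^*$ in place of $f$. In a contraction slot both act on the same copy. In a weight slot one acts on each copy. On a conjugate index the covector is $(fx)^T/\sqrt M$, which makes no difference to the bounds below.

\emph{Estimating the covectors.} We separate the two copies by the Cauchy--Schwarz inequality, and remove the covectors in one of two ways. Below, a subscript indicates the index on which a matrix or covector acts. The \emph{crude} estimate is
\[
M^{-1/2}\|(x^*f)_iS\|\leq(x^*|f|x/M)^{1/2}\,\big\||f|^{1/2}_iS\big\|,
\]
which holds for every tensor $S$. Since $x^*|f|x/M\prec\av{|f|}$, the covector contributes in total the cost of the weight $|f|$. This is $1$ for a long factor and $\rho_a$ for a short one.

Once all other covectors have been removed in this way, at most two covectors in each copy may be given the \emph{fine} estimate. For $S$ independent of $x$, condition (\ref{eq:Q}) applied to each component and Minkowski's inequality give
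\[
\|(x^*f)_iS\|\prec\|f_iS\|,\qquad
\|(x^*f)_i(x^*g)_{i'}S\|\prec\|f_ig_{i'}S\|+\|S[fg]\| .
\]
In the complex case $\E xx^T=0$, so the last term occurs only when $i$ and $i'$ are of opposite types. By Lemma \ref{le:cost}, the weight $|f|^2/M$ has cost $\Psi_a^2$, and the contraction $fg/M$ has cost $\Psi_a\Psi_b$ when $f$ and $g$ come from slots $a$ and $b$. Thus each finely estimated covector contributes $\Psi_a$. Two of them in the same copy may create one additional contraction.

To summarize, a slot $a$ contributes at most
\begin{itemize}
\item $\rho_a$ in all cases;
\item $\rho_a\psi_k$ if its long covector is estimated finely;
\item $\rho_a\psi_k\kappa$ if it holds the drift piece, or if both its covectors are estimated finely.
\end{itemize}
In addition, $\mathcal S(L)$ gives a factor $L\Lambda^{j'}$ for a copy that ends up with $j'$ contractions. Let $\mathcal N=L^2\Lambda^{2j}\prod_a\rho_a$.

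\emph{Terms with at least two changed slots.} Select two changed slots, and estimate all covectors from the other slots crudely. There are three cases.
\begin{enumerate}
\item Both selected slots are contraction slots of the same copy and hold rank one pieces. We estimate their two long covectors finely. That copy loses two contractions and gains at most one, and the other copy gains none. The term is $O_\prec(\mathcal N\psi_k^2\Lambda^{-1})$.
\item One is a contraction slot, the other is a weight slot, and both hold rank one pieces. We estimate finely the long covector of the first and both covectors of the second. The term is $O_\prec(\mathcal N\psi_k^2\kappa\Lambda^2)$.
\item In all other cases, the selected slots put at most two covectors on each copy. We estimate all of these finely. The term is $O_\prec(\mathcal N\psi_k^2\kappa^2\Lambda^2)$.
\end{enumerate}

\emph{Terms with one changed slot.} Here we rewrite the right side of (\ref{eq:step}) as
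\[
-\frac\theta MR(xx^*-I)R+\frac{\theta-\hat\theta}MRxx^*R-\frac{\theta^2}{M^2}R^2R^-,
\]
do the same for its adjoint, and estimate all covectors finely. The first term gives a martingale difference in which the slot contributes $\Psi_a^2$. It is therefore $O_\prec(\mathcal N\psi_k\kappa\Lambda^2)$. In the second term the slot contributes $\Psi_a^3$, by (\ref{eq:thetahat}). In the third, $R^2R^-$ is an average of $R_{k-1}(s)^3$ over $s\in[\zeta_{k-1},\zeta_k]$, so the slot contributes $\Psi_a^2/(M\eta_k)\lesssim\Psi_a^3$. These two terms are $O_\prec(\mathcal N\psi_k^2\kappa\Lambda^2)$.

We now sum over $k$, using (\ref{eq:sums}) and Burkholder's inequality for the martingale. The result is
\[
U_k\prec\prod_a\rho_a+\mathcal N(\kappa\Lambda^2+\Lambda^{-1})\lesssim(1+L^2\Lambda^{-1})\Lambda^{2j}\prod_a\rho_a .
\]
This proves (\ref{eq:improve}), and hence the proposition. \qed

\section{Comparison with the Wishart ensemble}\label{se:comp}

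In this section we prove Theorem \ref{thm:comp}.

\subsection{The moment tensors}

\begin{lemma}\label{le:moment}
Let $x$ satisfy (\ref{eq:Q}), let $g$ be standard Gaussian over the same field, and put $T_d=\E(x\otimes\bar x)^{\otimes d}-\E(g\otimes\bar g)^{\otimes d}$. Then $\|T_d\|_*\prec M^{d-1}$.
\end{lemma}

\begin{proof}
Let $\|F_i\|\leq1$ and $l=d-j$. By symmetry, for any choice of pairs, $T_d[F_1,\ldots,F_j]$ is the difference between
\[
\E\Big[(x\otimes\bar x)^{\otimes l}\prod_{i\leq j}(\tr F_i+Z_i)\Big],\qquad Z_i=x^*F_ix-\tr F_i\prec M^{1/2},
\]
and its Gaussian counterpart. Note that $|\tr F_i|\lesssim M$. If $l=0$, the terms of degree at most one in the $Z_i$ cancel, and the others are $O_\prec(M^{d-1})$.

Let $l\geq1$. If $Y\prec M^s$ is a scalar function of $x$ and $(x',Y')$ is an independent copy of $(x,Y)$, then
\[
\big\|\E\,Y(x\otimes\bar x)^{\otimes l}\big\|^2=\E\,Y\overline{Y'}|x^*x'|^{2l}\prec M^{2s+l}.
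\]
For $l\geq2$ we take $s=j$ and obtain the bound $M^{d-l/2}\leq M^{d-1}$. For $l=1$ the term without any $Z_i$ cancels. So we may take $s=j-1/2$, which again gives $M^{d-1}$.
\end{proof}

\subsection{The resolvent at the scale of the spacing}

Let $B$ be the matrix (\ref{eq:BN}) with one summand omitted, and let $x$ be independent of $B$ and satisfy (\ref{eq:Q}). Put
\[
G(z)=\Sigma_N^{1/2}(B-z)^{-1}\Sigma_N^{1/2},\qquad s(z)=x^*G(z)x/M .
\]
Let $h=M^{-\tau/3}$ and $b=M^{2\epsilon-\tau}/h$, where $\epsilon>0$ is small. We consider the points
\begin{equation}\label{eq:window}
z=E+\eta(u+ih'),\qquad|u|\lesssim1,\quad h'\in\{h,2h\}.
\end{equation}

\begin{lemma}\label{le:G}
Under the assumptions of Theorem \ref{thm:comp}, the following hold for points of the form (\ref{eq:window}).
\begin{enumerate}
\item There is a deterministic real number $m_0$, with $|1+m_0|\asymp1$, such that $s(z)-m_0\prec b$.
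\item If each $F_i$ is $\re G(z_i)$ or $\im G(z_i)$, and at least one is an imaginary part, then $T_d[F_1,\ldots,F_d]\prec M^{d-1}b$.
\item $\eta^2\|(B-E-i\eta)^{-1}\|_{\HS}^2\prec1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use (\ref{eq:Hk}) with $A=-E\Sigma_N^{-1}$ and $k=M-1$, so that
\[
G(z)=\left(H_k-(z-E)\Sigma_N^{-1}\right)^{-1}.
\]
From (\ref{eq:z}) and (\ref{eq:reg}) we get $|\xi|\asymp1$ and $\im\xi\lesssim M^{-\tau}$. At $\omega=E\xi$, equation (\ref{eq:z}) gives
\[
1+m=-\frac{1+i\eta\xi}{E\xi},\qquad\zeta_k(\omega)=\frac{i\eta E\xi^2}{1+i\eta\xi}+O(M^{-1}).
\]
Hence $\omega$ is regular, $\im\zeta_k(\omega)\asymp|\zeta_k(\omega)|\asymp\eta$, and $\rho\asymp1/(M\eta)$. Let $\zeta^\ell=\re\zeta_k(\omega)+i\ell$ and $\ell_0=M^\epsilon\eta$. By (\ref{eq:rhok}), $\ell\rho_k(\zeta^\ell)$ increases with $\ell$ and $\rho_k(\zeta^\ell)/\ell$ decreases. Lemmas \ref{le:geo} and \ref{le:vert} now show that for $\ell_0\leq\ell\leq M$ we have $\zeta^\ell\in D_k(r)$, with $\delta=\epsilon$ and some constant $r$, and
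\begin{equation}\label{eq:rhol}
\rho_k(\zeta^\ell)\lesssim(M\eta)^{-1}+\ell^{1/3},\qquad\rho_k(\zeta^{\ell_0})\lesssim M^\epsilon(M\eta)^{-1}\leq b .
\end{equation}
Put $R=R_k(\zeta^{\ell_0})$. By Proposition \ref{pro:local}, $\av{|R|^2}\prec1/(M\eta^2)$. With $V=(z-E)\Sigma_N^{-1}-\zeta^{\ell_0}$, we have
\[
G=R+GVR=R+RKR,\qquad K=V+VGV,\qquad\|K\|\lesssim M^{2\epsilon}\eta/h .
\]
The first identity, used at $z=E+i\eta$, gives $\|G\|_{\HS}\lesssim M^\epsilon\|R\|_{\HS}$ there. As $\epsilon$ is arbitrary, the third statement follows. The first statement holds with $m_0=\re m(\omega_k(\zeta^{\ell_0}))$. Indeed, $x^*Rx/M-m_0\prec b$ by Proposition \ref{pro:local}, (\ref{eq:Q}), (\ref{eq:Psi}) and (\ref{eq:rhol}), while $x^*RKRx/M\prec\|K\|\av{|R|^2}\prec b$.

For the second statement we apply Proposition \ref{pro:tensor} and Lemma \ref{le:moment}. It suffices to show that a contraction with $R$ contributes a factor $1$, and that contractions with $\im R$ and $RKR$ contribute a factor $b$. Adjoints are treated in the same way. For $\im R$ the claim is (\ref{eq:rhol}). For the others we use the following consequence of Cauchy--Schwarz. If $f,g$ are functions of $H_k$ and $K'$ is any random matrix, a contraction with $fK'g$ may be replaced by the factor $\|K'\|_{\HS}$ and the two weights $|f|^2$ and $|g|^2$.

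We have $R=R_k(\zeta^M)-i\int_{\ell_0}^MR_k(\zeta^\ell)^2d\ell$. The integral has cost $1$ by Lemma \ref{le:cost}. For the first term, $\|R_k(\zeta^M)\|_{\HS}\leq1$, and the weight $I\lesssim M\im R_k(\zeta^M)$ has cost $1$. This proves the claim for $R$.

Finally, with high probability $|R|^{4/3}\lesssim\int_{\ell_0}^M\ell^{-4/3}\im R_k(\zeta^\ell)d\ell$. By (\ref{eq:rhol}), this weight has cost $c=1+\eta^{-1/3}(M\eta)^{-1}$. Take $f=g=R|R|^{-1/3}$ and $K'=|R|^{1/3}K|R|^{1/3}$. Then $\|K'\|_{\HS}\leq\|K\|(\tr|R|^{4/3})^{1/2}$. So $RKR$ contributes
\[
\|K\|(Mc)^{1/2}c\lesssim\frac{M^{2\epsilon}}h\left(\eta M^{1/2}+\frac1{M\eta}\right)\lesssim b .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

Let $P_h(u)=h/(\pi(u^2+h^2))$ be the Poisson kernel. The function
\[
2P_h(u)-P_{2h}(u)=\frac{6h^3}{\pi(u^2+h^2)(u^2+4h^2)}
\]
is an even probability density. Therefore $\tilde\varphi_i=\varphi_i*(2P_h-P_{2h})$ satisfies
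\begin{equation}\label{eq:smooth}
|\tilde\varphi_i(u)-\varphi_i(u)|\lesssim h^2/(1+u^2).
\end{equation}
Let $\tilde X_i$ be the linear statistic of $\tilde\varphi_i$. By interlacing, the third statement of Lemma \ref{le:G} also holds for $B_N$. Hence $\tilde X_i-X_i\prec h^2$. If $\varphi_i$ has compact support, then also $\tilde X_i\prec1$, for $B$ as well as for $B_N$. So in both cases of the theorem, the derivatives of $\Phi$ that occur below are $O_\prec(1)$.

We now replace the $x_k$ by Gaussian vectors one at a time. All the intermediate ensembles satisfy (\ref{eq:Q}). Consider one replacement, and let $B$ be the sum of the other $M-1$ terms. Adding the term with vector $x$ multiplies $\det(B-z)$ by $1+s(z)$. By integration by parts, the linear statistic of $\varphi_i*P_{h'}$ therefore changes by
\begin{equation}\label{eq:shift}
\frac1\pi\int\varphi_i'(u)\arg\big(1+s(E+\eta(u+ih'))\big)\,du .
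\end{equation}
By Lemma \ref{le:G}, with high probability $\arg(1+s)$ equals $\arctan(\im s/(1+\re s))$ plus a constant. This constant is $0$ or $\pi$ according to the sign of $1+m_0$, so it does not depend on $x$.

Expand the arctangent and $\Phi$ in powers of $\im s$ and $\re s-m_0$, to a fixed order so high that the remainder is $O_\prec(M^{-2})$. The coefficients depend only on $B$ and are $O_\prec(1)$. Every non-constant monomial contains a factor $\im s$. So each non-constant term is an integral of expressions $\prod_{i\leq d}(x^*F_ix/M)$, with $F_i$ as in Lemma \ref{le:G}. When $x$ is replaced by a Gaussian vector, the expectation of such a product given $B$ changes by
\[
M^{-d}T_d[F_1,\ldots,F_d]\prec b/M .
\]
Summing over the $M$ replacements, we find that the left side of (\ref{eq:comp}) is $O_\prec(h^2+b)$. Since $h^2+b\lesssim M^{2\epsilon-2\tau/3}$, the theorem follows. \qed

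\section{Universality at the cusp}\label{se:cusp}

We now prove Theorem \ref{thm:cusp}. The limit depends only on $\alpha$, so we may pass to subsequences. We assume that $N/M$ and the empirical distribution of the $a_j$ converge, and that $\xi_N\to\xi_*$. Throughout this section $E=E_N$ and $\eta=M^{-3/4}$.

\subsection{Reduction to the real Wishart ensemble}\label{se:red}

Put $v_j=a_j/(1+a_j\xi_N)$. Then $|v_j|\asymp1$ and $|v_j-\xi_N^{-1}|\asymp1$. Differentiating (\ref{eq:z}) and using $z''(\xi_N)=0$, we find
\[
E_N+\xi_Nz'(\xi_N)=\frac1M\sum_j\frac{v_j^2}{a_j},\qquad
-\frac{z'''(\xi_N)}6-\frac{z'(\xi_N)}{\xi_N^2}=\frac1M\sum_jv_j^2(v_j-\xi_N^{-1})^2 .
\]
Thus $E_N\asymp\gamma_N\asymp1$. Locally uniformly in $u$,
\begin{equation}\label{eq:cubic}
z(\xi_N+\gamma_NM^{-1/4}u)=E+\eta\gamma_N^{-1}\left(\alpha u-u^3+o(1)\right).
\end{equation}
The equation $\alpha u-u^3=i\gamma_N$ has a root $u=is$ with $s\asymp1$. By Hurwitz's theorem and the uniqueness of $\xi(z)$, it follows that $\xi(E+i\eta)=\xi_N+\gamma_NM^{-1/4}(is+o(1))$. So Theorem \ref{thm:comp} applies, with a smaller $\tau$.

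For $f=\varphi_1\otimes\cdots\otimes\varphi_n$, the sum in (\ref{eq:main}) is a polynomial in linear statistics. Since correlation measures are positive, it is enough to consider such $f$ with $\varphi_i\in C_c^\infty$. By Theorem \ref{thm:comp}, we may then assume that the $x_k$ are Gaussian.

In the complex Gaussian case, the main theorem of \cite{HHN2} states that at a regular cusp the correlation kernel, centered at $E_N$ and rescaled by $\gamma_NM^{3/4}$, converges locally uniformly to $K_\alpha$. In the notation of that paper, $g_N(\cdot)=z(-\,\cdot)$, $\mathfrak c_N=-\xi_N$, $\sigma_N=\gamma_N$ and the Pearcey parameter is $\alpha$. This completes the complex case.

\subsection{Changing the covariance matrix}

In the real Gaussian case, the nonzero eigenvalues of $B_N$ have the same law as those of $M^{-1}\sum_ja_jg_jg_j^T$, where the $g_j$ are independent standard Gaussian vectors in $\R^M$. More generally, to a finite multiset $V$ of real numbers we associate
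\[
H_V=\frac1M\sum_{v\in V}\sigma_vg_vg_v^T,\quad\sigma_v=\frac v{1-v\xi_N},\qquad
z_V(\xi)=-\frac1\xi+\frac1M\sum_{v\in V}\frac v{1+v(\xi-\xi_N)}.
\]
This is the model (\ref{eq:Hk}) in dimension $M$ with $A=0$. The characteristic starting at $\omega=-1/\xi$ has $m=\xi$ and ends at $z_V(\xi)$. The Wishart matrix corresponds to $V_N=\{v_1,\ldots,v_N\}$.

The power sums $s_i(V)=\sum_{v\in V}v^i$, $i\leq4$, determine the Taylor expansion of $z_V$ at $\xi_N$ to third order. We call $V$ \emph{admissible} if it has at most $M^C$ elements, all with $|v|\lesssim1$ and $|1-v\xi_N|\gtrsim1$, and if
\[
s_i(V)=s_i(V_N)\quad(i=1,2,3),\qquad s_4(V)=s_4(V_N)+o(M).
\]
Fix $\varphi_i\in C_c^\infty$ and a polynomial $\Phi$. Define $\tilde\varphi_i$ as in (\ref{eq:smooth}), now with $h=M^{-1/100}$. Let $\mathcal E(V)$ be the expectation of $\Phi(\tilde X_1,\ldots,\tilde X_n)$ for the eigenvalues of $H_V$.

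\begin{lemma}\label{le:block}
If $V$ is admissible, then $X_i\prec1$ and $\tilde X_i-X_i\prec h^2$ for $H_V$. Let $V_0\cup S$ and $V_0\cup S'$ be admissible, and let $\mu=\sum_{v\in S}|v|+\sum_{v\in S'}|v|$ lie in $[M^{-C},M^{1/20}]$. If $s_i(S)=s_i(S')$ for all $i\leq q$, then
\[
\mathcal E(V_0\cup S)-\mathcal E(V_0\cup S')\prec\left(\mu M^{-1/4}/h\right)^{q+1}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the resolvent of $H_{V_0}$, and let $\xi=\xi_N+iM^{\epsilon-1/4}$. Since $z_{V_0}=z_{V_0\cup S}+O(\mu/M)$ near $\xi_N$, Taylor's formula gives
\[
\zeta:=z_{V_0}(\xi)=E+i\left(\gamma_N^{-4}+o(1)\right)M^{3\epsilon}\eta .
\]
By Proposition \ref{pro:local}, $\av{R(\zeta)}-\xi_N\prec M^{\epsilon-1/4}$ and $\av{|R(\zeta)|^2}\prec M^{1/2}$. For $z$ as in (\ref{eq:window}) we have $|R(z)|\lesssim M^{3\epsilon}h^{-1}|R(\zeta)|$. As $\epsilon$ is arbitrary, this and the resolvent identity give
\begin{equation}\label{eq:dual}
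|\av{R(z)}-\xi_N|+M^{-1}\|R(z)\|_{\HS}\prec M^{-1/4}/h .
\end{equation}
The same argument with $S$ empty and $z=E+i\eta$ gives $\eta\|R(E+i\eta)\|_{\HS}\prec1$. By (\ref{eq:smooth}), this proves the first assertion.

Pad $S$ and $S'$ with zeros so that they have the same number of elements. Let $Y$ be the diagonal matrix with entries $S$, and let $Q(z)$ be the matrix with entries $g_l^TR(z)g_{l'}/M-\xi_N\delta_{ll'}$, where the $g_l$ are the Gaussian vectors attached to $S$. By (\ref{eq:dual}), all these entries are $O_\prec(M^{-1/4}/h)$. Moreover,
\[
\frac{\det(H_{V_0\cup S}-z)}{\det(H_{V_0}-z)}=\det(I+YQ(z))\prod_{v\in S}(1+\sigma_v\xi_N).
\]
As in (\ref{eq:shift}), the change in $\tilde X_i$ caused by adding $S$ is an integral of the argument of this ratio against $\varphi_i'$. The last product drops out because $\int\varphi_i'=0$.

Expand $\log\det(I+YQ)$ and $\Phi$ in powers of $Y$ up to degree $q$. Since $|\tr(YQ)^i|\leq(\mu\max|Q_{ll'}|)^i$, the remainder is $O_\prec((\mu M^{-1/4}/h)^{q+1})$. The $g_l$ are exchangeable, so the expectation of the Taylor polynomial is a symmetric polynomial of degree at most $q$ in the entries of $Y$. It is therefore a function of $s_1,\ldots,s_q$, and takes the same value for $S$ and for $S'$.
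\end{proof}

\subsection{Extraction of a GOE component}

Let $\Gamma(v)=(v,v^2,v^3,v^4)$. By (\ref{eq:cusp}), $s_3(V_N)/s_2(V_N)\to1/\xi_*$, whereas the $v_j$ stay away from $1/\xi_*$. So their limiting distribution is not a point mass. Let $v'\neq v''$ be two points of its support. Both are nonzero.

The vector $\Gamma(v')+\Gamma(v'')$ lies in the interior of the convex cone generated by the $\Gamma(v)$ with $v\neq1/\xi_*$. Otherwise a supporting hyperplane would give a nonzero, nonnegative polynomial of degree at most four that vanishes at $0$, $v'$ and $v''$. We can therefore write
\[
\Gamma(v')+\Gamma(v'')=\sum_ic_i\Gamma(w_i),
\]
where the sum is finite, $c_i>0$, $w_i\neq1/\xi_*$, and $w_1,\ldots,w_4$ are distinct. The Jacobian of the right side in $w_1,\ldots,w_4$ is a nonzero multiple of a Vandermonde determinant. By the implicit function theorem, for every large integer $L$, each point of a fixed neighborhood of $\Gamma(v')+\Gamma(v'')$ has the form $L^{-1}\sum_i\lfloor Lc_i\rfloor\Gamma(w_i')$, with $w_i'$ close to $w_i$.

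Fix $L$ large. For some $t\asymp1$, the multiset $V_N$ contains $tM$ disjoint blocks, each consisting of $L$ elements close to $v'$ and $L$ elements close to $v''$. Let $k\asymp M^{1/20}$ be an even integer. We make three transformations.

\emph{First transformation.} A collection of $k/2$ pairs $\{k^{-1/2},-k^{-1/2}\}$ has power sums $(0,1,0,1/k)$. By the previous paragraph, each block can be replaced by these pairs together with a bounded number of elements $w_i'$, without changing $s_1,\ldots,s_4$. We do this for one block after another. By Lemma \ref{le:block} with $q=4$ and $\mu\asymp k^{1/2}$, the total change in $\mathcal E$ is
\[
O_\prec\left(M\left(k^{1/2}M^{-1/4}/h\right)^5\right)=O_\prec(M^{-3/40}).
\]

\emph{Second transformation.} We replace each of the small pairs $\{v,-v\}$ by four pairs $\{v/2,-v/2\}$, and repeat this until $v\leq M^{-C_0}$, where $C_0$ is a large constant. This preserves $s_1,s_2,s_3$ and changes $s_4$ by $O(M/k)$ in total, so all the multisets are admissible. There are $O(M/v^2)$ pairs of size $v$. By Lemma \ref{le:block} with $q=3$, the total change in $\mathcal E$ is
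\[
O_\prec\Big(\sum_{v=2^{-l}k^{-1/2}}v^2h^{-4}\Big)=O_\prec(M^{-1/100}).
\]
At the initial and the final multiset we may replace $\tilde X_i$ by $X_i$, again by Lemma \ref{le:block}.

\emph{Last transformation.} The small elements now satisfy $\sum v=0$, $\sum v^2=tM$ and $\sigma_v=v+\xi_Nv^2+O(|v|^3)$. The first three derivatives of $\Phi(X_1,\ldots,X_n)$ in the matrix entries are bounded by a fixed power of $M$. By Lindeberg's proof of the central limit theorem, we may replace the contribution of the small elements to $H_V$ by $t\xi_NI+\sqrt t\,W$. Here $W$ is a GOE matrix with off-diagonal variance $1/M$. The error is at most $M^{C}\sum|v|^3\lesssim M^{C+1-C_0}$, with $C$ independent of $C_0$.

Let $U$ be the multiset of the remaining elements, whose number is of order $M$. We have shown that it suffices to prove (\ref{eq:main}) for the eigenvalues of
\begin{equation}\label{eq:final}
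H_U+t\xi_NI+\sqrt t\,W,
\end{equation}
where $W$ is independent of $H_U$. From the power sums of $U$, we have for $u$ in a fixed disc about $0$
\begin{equation}\label{eq:zU}
z_U(\xi_N+u)-tu=E+z'(\xi_N)u-(\gamma_N^{-4}+o(1))u^3+O(u^4).
\end{equation}

\subsection{The deformed GOE}\label{se:GOE}

We use the following special case of \cite[Theorem 2.2]{CEKS}. Let $A$ be a deterministic real symmetric $M\times M$ matrix of bounded norm, and let $t\asymp1$. Let $\mathfrak m(z)\in\C^+$ be the unique solution of $\mathfrak m=\av{(A-z-t\mathfrak m)^{-1}}$, and let $\varrho$ be the density whose Stieltjes transform is $\mathfrak m$. Suppose that $\mathfrak b$ is an exact cusp of $\varrho$, the midpoint of a gap of length $\Delta\lesssim M^{-3/4}$, or a local minimum with $0<\varrho(\mathfrak b)\lesssim M^{-1/4}$. Suppose also that $(A-z-t\mathfrak m)^{-1}$ is bounded when $\re z$ is within a fixed distance of $\mathfrak b$. The slope parameter $\gamma$ is normalized so that, to leading order, $\pi\varrho(\mathfrak b+x)=|\im u|$ for the non-real roots of a cubic $x=\kappa u-\gamma^{-4}u^3$ with real $\kappa$. In the three cases, put
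\[
\alpha'=0,\qquad\alpha'=3(\gamma\Delta/4)^{2/3}M^{1/2},\qquad\alpha'=-(\pi\varrho(\mathfrak b)/\gamma)^2M^{1/2}.
\]
Center the eigenvalues of $A+\sqrt t\,W$ at $\mathfrak b$ and rescale them by $\gamma M^{3/4}$. Then their $n$-point correlation measure, tested against $f\in C^1_c$, differs from $\int f\,dp_{n,\alpha'}$ by $O(M^{-c})$. The error is uniform in these data. In particular, $p_{n,\alpha'}$ is continuous in $\alpha'$, being a locally uniform limit of the correlation measures of a continuous family of Gaussian ensembles.

We apply this to (\ref{eq:final}), conditionally on $H_U$. By (\ref{eq:zU}), $z_U'\gtrsim1$ on a fixed interval about $\xi_N$. By \cite{SC}, the image of this interval lies outside the support of the measure defined by the Marchenko--Pastur equation $z_U(\xi)=z$. By \cite[Theorem 2.7]{FJ}, which allows weights $\sigma_v$ of both signs, with high probability all eigenvalues of $H_U$ lie within any fixed distance of that support. Hence, with high probability, $H_U$ has bounded norm and no eigenvalue in a fixed neighborhood of $E$.

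On this event, let $m_U(z)=\av{(H_U-z)^{-1}}$. The function $e(\xi)=m_U(z_U(\xi))-\xi$ is holomorphic and bounded in a fixed disc about $\xi_N$, on which $|\im z_U(\xi)|\asymp|\im\xi|$. Proposition \ref{pro:local} gives $e(\xi)\prec(M|\im\xi|)^{-1}$ for $|\im\xi|\geq M^{-1/4}$. By continuity this holds simultaneously for all such $\xi$. Since $\log|e|$ is subharmonic, it follows that with high probability $e=O(M^{-9/10})$ on a smaller disc.

For $A=H_U+t\xi_NI$, the equation for $\mathfrak m$ reads locally $z=\hat z(\mathfrak m)$, where
\[
\hat z(\xi)=m_U^{-1}(\xi)-t(\xi-\xi_N)=z_U(\xi)-t(\xi-\xi_N)+O(M^{-9/10}).
\]
By (\ref{eq:zU}) and Cauchy's estimates, $\hat z$ has a real inflection point $\hat\xi=\xi_N+O(M^{-9/10})$, and
\[
\hat z(\hat\xi+u)=\hat E+\kappa u-\hat\gamma^{-4}u^3+O(u^4),
\]
with $\hat E=E+O(M^{-9/10})$, $\kappa=z'(\xi_N)+O(M^{-9/10})$ and $\hat\gamma=\gamma_N+o(1)$.

As after (\ref{eq:cubic}), we have $\mathfrak m(E+i\eta)=\hat\xi+O(M^{-1/4})$. On a small fixed circle about $\hat\xi$, $|\hat z-E|$ is bounded below. By continuity, $\mathfrak m(z)$ stays inside this circle for all $z\in\C^+$ in a fixed neighborhood of $E$. There $A-z-t\mathfrak m=H_U-m_U^{-1}(\mathfrak m)$ has a bounded inverse. The same is trivially true when $\im z\gtrsim1$.

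It remains to read off the parameters. If $\kappa=0$, then $\varrho$ has an exact cusp. If $\kappa>0$, it has a gap of length $\Delta=4\hat\gamma^2(\kappa/3)^{3/2}(1+o(1))$. If $\kappa<0$, it has a local minimum with $\pi\varrho(\mathfrak b)=\hat\gamma^2|\kappa|^{1/2}(1+o(1))$. In each case
\[
\mathfrak b=\hat E+O(\kappa^2)=E_N+o(M^{-3/4}),\qquad\gamma=\gamma_N+o(1),\qquad\alpha'=\hat\gamma^2\kappa M^{1/2}+o(1)=\alpha+o(1).
\]
So (\ref{eq:main}) holds for (\ref{eq:final}) conditionally on $H_U$, uniformly on an event of high probability. The complement of this event contributes $o(1)$, because the sum in (\ref{eq:main}) is $O(M^n)$. This completes the proof of Theorem \ref{thm:cusp}. \qed

\section{Conclusions}

We have shown that the eigenvalue statistics of a sample covariance matrix at a regular cusp depend only on the parameter $\alpha$ and on whether the data are real or complex. Together with the known results for Wishart matrices at soft edges, Theorems \ref{thm:cusp} and \ref{thm:comp} determine the statistics at regular soft edges and regular cusps for all data satisfying (\ref{eq:Q}).

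Two cases are not covered. In the bulk, $1/(M\eta)$ is of order one, and the errors from the $M$ replacements are no longer small in total. At an irregular point, some $1+a_j\xi$ tends to zero, and the bound $\|\im\Pi\|\lesssim\rho$ used for the initial condition in Proposition \ref{pro:tensor} fails. Treating critical spikes at a cusp by this method would require a weighted version of that proposition.

\end{document}
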